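# A direct proof that joint torsion equals the determinant invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migler proved the conjecture of Carey and Pincus that the joint torsion of almost commuting Fredholm operators equals Brown's determinant invariant. We give a short proof from the definitions. One choice of bases computes both torsion vectors and turns the relation $AB=CD$ into a relation between invertible operators that holds up to a finite permutation. The theorem follows by computing the sign of that permutation.

## 1. Introduction

Let $\mathcal L$ be the algebra of bounded operators on a complex Hilbert space $H$, and let $\mathcal L^1$ be the trace class. Commuting units $a,b\in\mathcal L/\mathcal L^1$ have a determinant invariant $d(a,b)=\det\partial\{a,b\}$, due to Brown [B]. Carey and Pincus [CP3] attached a joint torsion $\tau(A,B,C,D)$ to suitable lifts of $a$ and $b$, and asked whether the two invariants agree.

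**Theorem** (Migler [M1, Theorem 1.1]). *Let $a,b$ be commuting units of $\mathcal L/\mathcal L^1$. Let $A,D$ be lifts of $a$ and let $B,C$ be lifts of $b$, with $AB=CD$. Then*
$$\tau(A,B,C,D)=d(a,b).$$

**Previous work.** Carey and Pincus proved this for commuting operators with acyclic Koszul complex [CP1] and for invertible operators [CP3, §8]. They stated the general commuting case in [CP2, Theorem 2].

The only proof of the full theorem that I know is Migler's. It first shows that joint torsion is trivial in finite dimensions. That step uses Kaad's comparison theorem for vertical and horizontal torsion isomorphisms [K, Theorem 4.3.3], the technical core of [K]. The proof then reduces to finite dimensions using three transformation laws for perturbation vectors, two for joint torsion, direct sum formulas, and the bimultiplicativity of Steinberg symbols. Later work of Kaad–Nest [KN] and Kaad–Nest–Wolfson [KNW] develops a general calculus of torsion and perturbation isomorphisms.

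**What is new.** The proof in Section 3 uses none of these results. It evaluates the definition of $\tau$ directly, and the finite-dimensional theorem becomes a special case. The new observation is that $A,B,C,D$, after stabilization, have invertible finite rank perturbations with two properties:

- they compute the perturbation vectors in bases that also compute the torsion vectors;
- $(\hat A\hat B)^{-1}\hat C\hat D$ permutes finitely many independent vectors and fixes a complement of their span.

Besides linear algebra and the basic properties of Fredholm operators, we use three facts about the Fredholm determinant [S, Chapter 3]. It is multiplicative, it is invariant under conjugation, and on $I+(\text{finite rank})$ it is the ordinary determinant.

The calculation also determines a sign that [M1] leaves unspecified when it identifies a product of determinant lines with $\mathbb C$. This sign cannot be omitted; see (4) and Section 4.

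## 2. Definitions

We work with finite ordered lists of vectors, possibly empty. Operators act on lists entry by entry, and $(x,p)$ denotes concatenation. **In numerical formulas, the name of a list stands for its length.** Thus interchanging adjacent lists $x$ and $p$ has sign $(-1)^{xp}$. All congruences are modulo $2$.

A basis $e$ of a finite-dimensional space $V$ also denotes its wedge product in $\det V=\Lambda^{\dim V}V$. The dual generator is $e^*$.

### The determinant invariant

Write $[U,V]=UVU^{-1}V^{-1}$. By definition, $\{a,b\}=[h_{12}(a),h_{13}(b)]$. Here $h_{12}(a)$ and $h_{13}(b)$ are words in the Steinberg generators, with matrices
$$\operatorname{diag}(a,a^{-1},1)\quad\text{and}\quad\operatorname{diag}(b,1,b^{-1}).$$
The boundary map $\partial$ lifts each generator to an elementary matrix over $\mathcal L$. Hence
$$d(a,b)=\det[U,V],\tag{1}$$
where $U,V$ are invertible operators on $H^3$ lifting these two diagonal matrices.

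Any invertible lifts may be used in (1). Indeed, for invertible $G\in I+\mathcal L^1$, the operator $[GU,V]=G\,[U,V]\,(VG^{-1}V^{-1})$ has the same determinant as $[U,V]$, and likewise in the second variable. This description of $d$ is known; see [B] and [M2, §2.1].

### The torsion vectors

Let $0\to V_n\to\dots\to V_0\to0$ be an exact sequence of finite-dimensional spaces. Choose lists $t_j$ in $V_j$ such that
$$e_j=(\text{image of }t_{j+1}\,;\ t_j)$$
is a basis of $V_j$. The torsion of the sequence is $e_n^*\otimes e_{n-1}\otimes e_{n-2}^*\otimes\cdots$. It does not depend on the $t_j$.

For $A,B,C,D$ as in the theorem, put
$$H_2=\ker B\cap\ker D,\qquad
H_1=\frac{\{\binom fg: Af+Cg=0\}}{\{\binom{-Bh}{Dh}:h\in H\}},\qquad
H_0=H/(\operatorname{im}A+\operatorname{im}C).$$
These spaces fit into two exact sequences:
$$\mathcal E_{A,D}:\ 0\to H_2\xrightarrow{\iota}\ker B\xrightarrow{D}\ker C\xrightarrow{\iota_2}H_1\xrightarrow{\pi_1}\operatorname{coker}B\xrightarrow{A}\operatorname{coker}C\to H_0\to0,$$
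$$\mathcal E_{B,C}:\ 0\to H_2\xrightarrow{-\iota}\ker D\xrightarrow{B}\ker A\xrightarrow{\iota_1}H_1\xrightarrow{\pi_2}\operatorname{coker}D\xrightarrow{C}\operatorname{coker}A\to H_0\to0.$$
Here $\iota$ is the inclusion, and $\iota_j,\pi_j$ are induced by the coordinate inclusions and projections.

### The perturbation vectors

A *frame* of a Fredholm operator $S$ consists of a basis $k_S$ of $\ker S$ and a list $c_S$ that is a basis modulo $\operatorname{im}S$. It gives a generator
$$e_S=k_S^*\otimes c_S\in(\det\ker S)^*\otimes\det\operatorname{coker}S.$$
If $\operatorname{ind}S=0$, a *completion* of the framed operator $S$ is an operator $\hat S$ that sends $k_S$ to $c_S$ and equals $S$ on some closed complement of $\ker S$. It is invertible, and $\hat S-S$ has finite rank.

For framed $S,S'$ of index zero with $S-S'\in\mathcal L^1$, the perturbation vector is
$$\sigma_{S,S'}=\delta_{S,S'}\;e_S\otimes e_{S'}^*,\qquad \delta_{S,S'}=\det(\hat S^{-1}\hat S').\tag{2}$$
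For arbitrary index, choose a framed Fredholm operator $Q$ of index $-\operatorname{ind}S$ on some Hilbert space. Frame $S\oplus Q$ and $S'\oplus Q$ by placing the lists of $Q$ last. Then use (2), with $\hat S,\hat S'$ now completions of these two sums.

This is [M1, Definition 2.15]. The vector $\sigma_{S,S'}$ is independent of the choices (compare [CP3, Theorem 11]). The Appendix verifies both statements.

### Joint torsion

In the tensor
$$\tau(\mathcal E_{A,D})\otimes\tau(\mathcal E_{B,C})^*\otimes\sigma_{A,D}\otimes\sigma_{B,C},\tag{3}$$
every determinant line occurs together with its dual. Let $\tau_0$ be the number obtained by pairing each line with its dual, with no signs. The joint torsion is
$$\tau(A,B,C,D)=(-1)^{\lambda+\eta}\,\tau_0,\tag{4}$$
where
$$\lambda=(k_B+k_D)\dim H_2+(c_A+c_C)\dim H_0,\qquad
\eta=k_B(k_B+k_C)+k_D(k_D+k_A).$$
In [M1, Definition 2.17], joint torsion is $(-1)^\lambda$ times the tensor (3), regarded as a scalar. Formula (4) takes that scalar to be $(-1)^\eta\tau_0$. Section 4 shows that this choice is forced.

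## 3. Proof of the theorem

Put $T=AB=CD$. All five operators are Fredholm.

### Step 1. Choose bases

The finite-dimensional space $\ker T$ contains $\ker B$ and $\ker D$. Choose lists $x,p,q,u$ such that
$$x,\qquad (x,p),\qquad (x,q),\qquad (x,p,q,u)$$
are bases of $\ker B\cap\ker D$, $\ker B$, $\ker D$ and $\ker T$, respectively.

Do the same for the subspaces $\operatorname{im}A/\operatorname{im}T$ and $\operatorname{im}C/\operatorname{im}T$ of $\operatorname{coker}T$. This gives lists $v,v',r,s,w$ in $H$, with $Av=Cv'$, such that
$$Av,\qquad (Av,Ar),\qquad (Av,Cs),\qquad (Av,Ar,Cs,w)$$
are bases modulo $\operatorname{im}T$ of $\operatorname{im}A\cap\operatorname{im}C$, $\operatorname{im}A$, $\operatorname{im}C$ and $H$, respectively.

The list $(Bu,Bq)$ is a basis of $B(\ker T)=\ker A\cap\operatorname{im}B$. Extend it by a list $y$ to a basis of $\ker A$. The exact sequence
$$0\to\ker A/(\ker A\cap\operatorname{im}B)\to\operatorname{coker}B\xrightarrow{A}\operatorname{im}A/\operatorname{im}T\to0$$
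shows that $(y,v,r)$ is a basis modulo $\operatorname{im}B$. In the same way, extend $(Du,Dp)$ by a list $z$ to a basis of $\ker C$. Then $(z,v',s)$ is a basis modulo $\operatorname{im}D$.

We have obtained four frames:
$$\begin{array}{c|cccc}
S&A&B&C&D\\ \hline
k_S&(Bu,y,Bq)&(x,p)&(Du,z,Dp)&(x,q)\\
c_S&(w,Cs)&(y,v,r)&(w,Ar)&(z,v',s)
\end{array}\tag{5}$$

### Step 2. Read off the torsion vectors

Use the basis $x$ of $H_2$ and the basis $w$ of $H_0$. For the five middle terms of $\mathcal E_{A,D}$, use
$$(x;\,p),\quad (Dp;\,Du,z),\quad \left(\tbinom0{Du},\tbinom0z;\ \tbinom y0,\tbinom v{-v'}\right),\quad (y,v;\,r),\quad (Ar;\,w).$$
For those of $\mathcal E_{B,C}$, use
$$(-x;\,q),\quad (Bq;\,Bu,y),\quad \left(\tbinom{Bu}0,\tbinom y0;\ \tbinom0z,\tbinom{-v}{v'}\right),\quad (z,v';\,s),\quad (Cs;\,w).$$
The part after each semicolon maps to the part before the next one. The lists in the kernels and cokernels are bases by (5), so the lists in $H_1$ are bases by exactness. These lists therefore compute the two torsions.

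In $H_1$ we have $\binom0{Du}=\binom{Bu}0$. So the two bases of $H_1$ differ by the sign $(-1)^{yz+v}$. The remaining bases differ from the frames (5) by signs with these exponents:

- $p(u+z)$ in $\ker C$ and $rw$ in $\operatorname{coker}C$;
- $q(u+y)$ in $\ker A$ and $sw$ in $\operatorname{coker}A$;
- $x$ in $\ker D$.

After cancelling the lines $\det H_i$, we get
$$\tau(\mathcal E_{A,D})\otimes\tau(\mathcal E_{B,C})^*=(-1)^\alpha\,e_A^*\otimes e_D\otimes e_B^*\otimes e_C,$$
where
$$\alpha=x+v+yz+p(u+z)+q(u+y)+w(r+s).$$
The lengths of the lists in (5) give
$$\lambda\equiv x(p+q)+w(r+s),\qquad \eta\equiv(x+p)(x+u+z)+(x+q)(x+u+y).$$
Adding, $\alpha+\lambda+\eta\equiv x+v+yz+x(y+z)$. By (2) and (4),
$$\tau(A,B,C,D)=(-1)^\varepsilon\,\delta_{A,D}\,\delta_{B,C},\qquad \varepsilon=(x+y)(x+z)+v.\tag{6}$$

### Step 3. Extract the commutator

Choose framed lifts $Q$ of $a^{-1}$ and $R$ of $b^{-1}$. From now on, write $A,B,C,D$ for the index zero operators
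$$A\oplus Q\oplus I,\qquad B\oplus I\oplus R,\qquad C\oplus I\oplus R,\qquad D\oplus Q\oplus I,$$
and write $T$ for $T\oplus Q\oplus R$. We still have $T=AB=CD$.

Append $k_Q$ to $q$ and $c_Q$ to $s$, in the second summand. Append $k_R$ to $p$ and $c_R$ to $r$, in the third summand. The lists then satisfy the conditions of Step 1 for the new operators, summand by summand, and $\varepsilon$ is unchanged.

The lists $p,q,r,s$ always come last in (5). So the new frames (5) are exactly those prescribed after (2). For any completions of the new operators, the numbers in (6) are therefore
$$\delta_{A,D}=\det(\hat A^{-1}\hat D),\qquad\delta_{B,C}=\det(\hat B^{-1}\hat C).$$
Moreover, $\hat A$ and $\hat B$ can serve as $U$ and $V$ in (1). Set $P=(\hat A\hat B)^{-1}\hat C\hat D$. Then
$$\begin{aligned}
\delta_{A,D}\,\delta_{B,C}
&=\det\big(\hat A^{-1}(\hat B^{-1}\hat C)\hat A\cdot\hat A^{-1}\hat D\big)\\
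&=\det\big((\hat B\hat A)^{-1}\hat A\hat B\cdot P\big)
=d(a,b)\det P.
\end{aligned}\tag{7}$$
It remains to choose completions with $\det P=(-1)^\varepsilon$.

### Step 4. Make $P$ a permutation

Let $M=(\ker T)^\perp$. Take the completions determined by
$$\begin{aligned}
\hat B&=B\ \text{ on } M\oplus\operatorname{span}(u,q),&\qquad \hat A&=A\ \text{ on } BM\oplus\operatorname{span}(v,r),\\
\hat D&=D\ \text{ on } M\oplus\operatorname{span}(u,p),&\qquad \hat C&=C\ \text{ on } DM\oplus\operatorname{span}(v',s).
\end{aligned}$$
By Step 1, each of $A,B,C,D$ maps the indicated subspace bijectively onto its range, so that subspace is a complement of its kernel. The subspaces are closed because $T$ is bounded below on $M$, and hence so are $B$ and $D$.

On $M$ we have $\hat A\hat B=T=\hat C\hat D$. On $\ker T$, the frames (5) and the relation $Cv'=Av$ give
$$(u,q,x,p)\ \overset{\hat B}{\longmapsto}\ (Bu,Bq,y,v,r)\ \sim\ (Bu,y,Bq,v,r)\ \overset{\hat A}{\longmapsto}\ (w,Cs,Av,Ar),$$
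$$(u,p,x,q)\ \overset{\hat D}{\longmapsto}\ (Du,Dp,z,v',s)\ \sim\ (Du,z,Dp,v',s)\ \overset{\hat C}{\longmapsto}\ (w,Ar,Av,Cs),$$
where $\sim$ denotes reordering. Up to order, the two rows begin with the same vectors and end with the same vectors. Hence $P$ is the identity on $M$ and permutes a basis of $\ker T$.

Four reorderings contribute to the sign of this permutation: the two marked $\sim$, the one between the initial lists, and the one between the final lists. Thus $\det P=(-1)^\beta$, with
$$\beta=qy+pz+(pq+px+qx)+(rs+rv+sv).$$
Since $B$ and $D$ have index zero, (5) gives $v+r=x+p-y$ and $v+s=x+q-z$. Therefore
$$rs+rv+sv=(x+p-y)(x+q-z)-v^2\equiv\varepsilon+p(x+z)+q(x+y)+pq.$$
Substituting gives $\beta\equiv\varepsilon$. By (6) and (7), the joint torsion of the original quadruple equals $d(a,b)$. $\blacksquare$

## 4. The sign in the definition

Turning (3) into a number requires reordering determinant lines, and [M1] does not say what sign this carries. Section 3 proves, for every quadruple in the theorem,
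$$\tau_0=(-1)^{\lambda+\eta}\,d(a,b).$$
Since $d(a,b)\ne0$, every sign convention under which the theorem is true agrees with (4). Fixing (4) therefore loses no generality. I have taken the definitions from [M1] and have not compared their signs with those printed in [CP3].

The exponent $\eta$ is even when $k_A=k_D$ and $k_B=k_C$. In particular, it plays no role for invertible operators or in the commuting case $C=B$, $D=A$.

In general it cannot be dropped. Let $e$ be a unit vector, let $A=I$, and let $B=C=D$ be the orthogonal projection onto $e^\perp$. Then $a=b=1$, so $d(a,b)=1$. Every nonzero space in the two exact sequences has basis $e$ or $\binom0e$. Every nonzero arrow preserves these bases, except $-\iota$. All four completions can be taken to be $I$. Hence $\tau_0=-1$, while $\lambda=2$ and $\eta=3$. Read with no reordering sign, the formula of [M1] would give $-1$ here, whereas (4) gives $1$.

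## Appendix. Consistency of definition (2)

These routine checks concern only the definition of $\sigma_{S,S'}$.

**Frames and completions.** Let $\operatorname{ind}S=0$. Take two frames with generators $e,e_1$ and completions $\hat S,\hat S_1$. It suffices to show that $G=\hat S^{-1}\hat S_1$ satisfies $e_1=(\det G)\,e$. We may change the complement and the frame separately.

If only the complement changes, $G-I$ vanishes on $\ker S$ and has range in $\ker S$. So $\det G=1$.

If only the frame changes, $G$ is the identity on the common complement $N$. On $H/N\cong\ker S$ it induces $\varphi^{-1}\varphi_1$, where $\varphi,\varphi_1:\ker S\to\operatorname{coker}S$ are the isomorphisms given by the frames. This map has determinant $e_1/e$.

**The operator $Q$.** Changing the frame of $S$ multiplies $e_S$ and $e_{S\oplus Q}$ by the same factor. Changing the frame of $Q$ multiplies $e_{S\oplus Q}$ and $e_{S'\oplus Q}$ by the same factor. So frames are irrelevant in every index.

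Replacing $Q$ by $Q\oplus Z$ with $\operatorname{ind}Z=0$ changes nothing: use the completions $\hat S\oplus\hat Z$ and $\hat S'\oplus\hat Z$. Two choices $Q,Q_1$ then give the same vector, because $Q\oplus(S\oplus Q_1)$ and $Q_1\oplus(S\oplus Q)$ are unitarily equivalent.

**Agreement with [M1].** After stabilizing to index zero, [M1] allows any $L\in\mathcal L^1$ with $S+L$ invertible and $L(\ker S)\cap\operatorname{im}S=0$, and likewise $L'$ for $S'$. It uses the frames $(k_S,Lk_S)$ and $(k_{S'},L'k_{S'})$, with the coefficient
$$\Delta(L)\,\Delta(L')^{-1}\det\big((S+L)^{-1}(S'+L')\big),\qquad \Delta(L)=\det(I+J\Pi L).$$
Here $\Pi$ projects onto $\operatorname{im}S$ along $L(\ker S)$, and $J:\operatorname{im}S\to(\ker S)^\perp$ inverts $S$.

The operator $\hat S=S+(I-\Pi)L$ is a completion for this frame. The maps $J$ and $\hat S^{-1}|_{\operatorname{im}S}$ differ by a map into $\ker S$, which $\Pi L$ annihilates. Hence
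$$\Delta(L)=\det(I+\hat S^{-1}\Pi L)=\det\big(\hat S^{-1}(S+L)\big).$$
The coefficient is therefore $\det(\hat S^{-1}\hat S')$, as in (2).
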